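# Exact limits to fast control of a dressed exciton in a quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the smallest error of a NOT gate on a confined exciton subject to acoustic phonons and radiative decay. The result holds to all orders in the coupling and among all control schemes, including those with ideal ancillas and error correction. Error correction lowers the known optimum about fourfold, but no scheme of any duration removes the trade-off between lattice dressing and recombination.

## 1. Introduction

An exciton in a semiconductor quantum dot (QD) deforms the surrounding crystal. When the occupation of the dot is changed quickly, the lattice cannot follow, and the emitted phonons carry away information about the carrier state [1,2]. When it is changed slowly, the exciton has time to recombine.

Jacak, Machnikowski and Krasnyj [3] and Alicki *et al.* [4] evaluated this trade-off in the Born approximation for Gaussian pulses. For a rotation by an angle $\alpha$ at zero temperature, their optimal error is

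$$
\delta\approx0.83\,\alpha^{2/3}\delta_0,\qquad \delta_0=(A\gamma^2)^{1/3},\tag{1}
$$

where $A\omega^3$ is the phonon spectral density at low frequencies and $\gamma$ is the recombination rate. Ref. [4] left open what could be gained by other pulse shapes or by error-avoiding techniques.

Many ways of reducing phonon-induced errors have been found since (optimal control [5–8], pulse sequences and decoupling [9,10], smooth undressing [11,12]). They provide good protocols but do not exclude better ones. Lower bounds are known for restricted classes of pulse sequences [13,14], for gates constrained by a conservation law [15,16], and for radiation from a source in a superposition [17,18]. To our knowledge, none of them determines the best gate in the presence of both dressing and decay.

In this paper we solve that problem for the NOT gate, at any temperature and coupling strength [Eq. (11)]. For all rotation angles we derive a speed limit in closed form [Eq. (17)] and an error floor independent of the gate duration [Eq. (22)].

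The proof combines two known devices. One is the complex rotation used for decay estimates [19], which we apply to a displacement of the lattice. The other is the optimization over Kraus representations used in quantum metrology [20,21]. The optimal protocol adapts the ancilla codes developed there for amplitude damping [21,22].

Section 2 defines the model. Section 3 bounds the response to arbitrary driving, and Section 4 shows that the bound is attained. Sections 5 and 6 treat gates of fixed and of unrestricted duration.

## 2. The model

We use the two-level model of Refs. [3,4], with $\hbar=k_B=1$:

$$
H=H_{\rm c}(t)+\sum_{\mathbf k}ck\,b_{\mathbf k}^\dagger b_{\mathbf k}+N\sum_{\mathbf k}(g_{\mathbf k}b_{\mathbf k}^\dagger+g_{\mathbf k}^*b_{\mathbf k}),
$$

$$
g_{\mathbf k}=(\sigma_e-\sigma_h)\sqrt{\frac{k}{2\varrho Vc}}\,\mathcal F(\mathbf k),\qquad
\mathcal F(\mathbf k)=\int d(\mathbf r)e^{-i\mathbf k\cdot\mathbf r}d^3r .
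$$

Here $N=|1\rangle\langle1|=(1+\sigma_z)/2$ is the exciton occupation and $V$ is the crystal volume. The weight $d=(\sigma_ed_e-\sigma_hd_h)/(\sigma_e-\sigma_h)$ is built from the electron and hole densities. Since $\sigma_e>0>\sigma_h$, it is a probability density, and $|\mathcal F|\le1$. The spectral density is

$$
J(\omega)=A\omega^3\big\langle|\mathcal F(\omega\hat{\mathbf k}/c)|^2\big\rangle_{\hat{\mathbf k}},\qquad A=\frac{(\sigma_e-\sigma_h)^2}{4\pi^2\varrho c^5},
$$

where the average is over directions, and we assume $\int J\,d\omega<\infty$. In the notation of Ref. [3], $A=4R_0$. Recombination is a Lindblad term with jump operator $\sqrt\gamma\,\sigma_-$, and the emitted photon is lost.

| Quantity | Symbol | Value |
|---|---|---|
| Deformation potentials | $\sigma_e,\ \sigma_h$ | 6.7 eV, −2.7 eV |
| Sound speed | $c$ | 5150 m/s |
| Crystal density | $\varrho$ | 5360 kg/m³ |
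| Coupling constant | $A$ | 0.028 ps² |
| Exciton lifetime | $1/\gamma$ | 630 ps |

*Table 1. InAs/GaAs parameters used in the estimates (partly after Ref. [3]).*

The thermal state is Gaussian, so it may be represented by the vacuum $\Omega$ of a field with frequencies of both signs [23]. One-particle vectors are functions of $\omega\in\mathbb R$ and $\hat{\mathbf k}$, with measure $d\omega\,d^2\hat k/4\pi$. We write $\phi(v)=b(v)+b^\dagger(v)$, so that $\langle e^{i\phi(v)}\rangle=e^{-\|v\|^2/2}$. In the interaction picture the coupling is $N\phi(v_t)$, where

$$
v_t=\sqrt{R(\omega)}\,\mathcal F(\omega\hat{\mathbf k}/c)\,e^{i\omega t},\qquad R(\omega)=\frac{A\omega^3}{1-e^{-\omega/T}} .
$$

The dressing (polaron) transformation is $D_t=e^{-iN\phi(w_t)}$, with $w_t=v_t/(i\omega)$ and $\dot w_t=v_t$.

The gate occupies the interval $[-a,a]$ of length $\tau=2a$. During this time we allow any bounded, piecewise continuous Hamiltonian $H_{\rm c}(t)$ and any finite number of instantaneous quantum channels. Both act on the dot and on a noiseless ancilla, which is coupled to neither phonons nor photons. This covers pulse shaping, decoupling, measurement with feedback, and error correction. It does not cover postselection.

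Let $\mathcal S$ be the resulting evolution. As in Refs. [3,4], the qubit is defined by the dressed states, so the gate is

$$
\mathcal E(\rho)=\mathrm{Tr}_{\rm ph,anc}\Big[D_a^\dagger\,\mathcal S\big(D_{-a}(\rho\otimes|\Omega\rangle\langle\Omega|\otimes\rho_{\rm anc})D_{-a}^\dagger\big)D_a\Big].
$$

For a target unitary $U$, the error averaged over pure input states is [24]

$$
\delta=\tfrac23(1-F_e),\qquad F_e=\tfrac14\sum_{i,j}\langle i|U^\dagger\mathcal E(|i\rangle\langle j|)U|j\rangle ,\tag{2}
$$

in any orthonormal basis. We also use the exponent $E=-\ln(1-3\delta)$, with $E=\infty$ for $\delta\ge1/3$.

Define unit vectors by $\sigma_z=\mathbf n_-\cdot\boldsymbol\sigma$ and $U^\dagger\sigma_zU=\mathbf n_+\cdot\boldsymbol\sigma$. Let $\alpha$ be the angle between them and put $\kappa=\sin(\alpha/2)$. The NOT gate has $\kappa=1$. Fourier transforms are written $\tilde f(\omega)=\int f(t)e^{i\omega t}dt$.

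## 3. System response to arbitrary driving

Choose a unit vector $\mathbf e$, and let $|\pm\rangle$ be the eigenstates of $\mathbf e\cdot\boldsymbol\sigma$. The two terms with $i=j$ in Eq. (2) do not exceed one. Hence

$$
1-3\delta\le|C|,\qquad C=\langle+|U^\dagger\mathcal E(|+\rangle\langle-|)U|-\rangle .\tag{3}
$$

In the Heisenberg picture $C=\langle\Omega|X|\Omega\rangle$, with the lattice operator

$$
X=\mathrm{Tr}_{\rm anc}\Big[\rho_{\rm anc}\langle-|D_{-a}^\dagger\,\mathcal S^*(D_aYD_a^\dagger)\,D_{-a}|+\rangle\Big],\qquad Y=U|-\rangle\langle+|U^\dagger .
$$

Take any one-particle vector $\eta$ and define

$$
\ell(t)=2\,\mathrm{Re}\langle w_t,\eta\rangle,\qquad\ell_\pm=\ell(\pm a).
$$

For real $s$, the displacement $W_s=\exp\{s[b^\dagger(\eta)-b(\eta)]\}$ shifts $\phi(w_t)$ by $s\ell(t)$ and $\phi(v_t)$ by $s\dot\ell(t)$. It commutes with the controls and with the decay. Thus $X(s)=W_s^\dagger XW_s$ is obtained from $X$ by two changes:

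- $D_{\pm a}$ is multiplied by $e^{-is\ell_\pm N}$, and $D_{\pm a}^\dagger$ by $e^{is\ell_\pm N}$;
- the term $is\dot\ell(t)[N,\cdot\,]$ is added to the generator of $\mathcal S^*$.

The added term is bounded, so its Dyson series converges for all complex $s$, and $X(s)$ is an entire function. Since $W_s^\dagger\Omega=e^{-s^2\|\eta\|^2/2}e^{-sb^\dagger(\eta)}\Omega$, we have

$$
C=e^{-s^2\|\eta\|^2}\langle\Omega|e^{-sb(\eta)}X(s)e^{-sb^\dagger(\eta)}|\Omega\rangle
$$

for real $s$, and therefore for all $s$. We put $s=-i$. The vectors $e^{\pm ib^\dagger(\eta)}\Omega$ have norm $e^{\|\eta\|^2/2}$, which gives

$$
|C|\le e^{2\|\eta\|^2}\|X(-i)\| .\tag{4}
$$

It remains to estimate this norm. Let $\kappa_-=\mathbf e\cdot\mathbf n_-$ and $\kappa_+=-\mathbf e\cdot\mathbf n_+$. The dressing operators are unitary, and the new factors at the two ends give

$$
\begin{aligned}
\|e^{\ell_-N}|-\rangle\|\,\|e^{-\ell_-N}|+\rangle\|&=\cosh\ell_--\kappa_-\sinh\ell_-,\\
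\|e^{-\ell_+N}Ye^{\ell_+N}\|&=\cosh\ell_+-\kappa_+\sinh\ell_+ .
\end{aligned}\tag{5}
$$

The Hamiltonian evolution and the control channels do not increase operator norms. The rest of the generator is

$$
\mathcal L_xZ=x[N,Z]+\gamma\big(\sigma_+Z\sigma_--\tfrac12\{N,Z\}\big),\qquad x=\dot\ell(t).
$$

For $x\ge0$ and a short time $\epsilon$, one has $e^{\epsilon\mathcal L_x}Z=\sum_jK_j^\dagger ZK_j'+O(\epsilon^2)$, with

$$
\begin{aligned}
K_0&=1+\epsilon(x-\gamma/2)N,& K_1&=\gamma\sqrt{\epsilon/(\gamma+2x)}\;\sigma_-,\\
K_0'&=1-\epsilon(x+\gamma/2)N,& K_1'&=\sqrt{\epsilon(\gamma+2x)}\;\sigma_- .
\end{aligned}
$$

To first order, $\sum K_j'^\dagger K_j'=1$ and $\sum K_j^\dagger K_j=1+2\epsilon G(x)N$, where

$$
G(x)=\frac{2x^2}{\gamma+2|x|}.
$$

By the Schwarz inequality,

$$
\Big\|\sum K_j^\dagger ZK_j'\Big\|\le\Big\|\sum K_j^\dagger K_j\Big\|^{1/2}\Big\|\sum K_j'^\dagger K_j'\Big\|^{1/2}\|Z\|,
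$$

so the norm grows at most at the rate $G(x)$. For $x<0$ the roles of $K$ and $K'$ are exchanged.

By the Trotter formula, the modified $\mathcal S^*$ has norm at most $\exp\int G(\dot\ell)\,dt$. Together with Eqs. (3)–(5), this shows that **for every control, every $\mathbf e$ and every $\eta$,**

$$
E\ge-\sum_\pm\ln(\cosh\ell_\pm-\kappa_\pm\sinh\ell_\pm)-\int_{-a}^aG(\dot\ell)\,dt-2\|\eta\|^2 .\tag{6}
$$

The control does not appear on the right-hand side.

## 4. The optimal NOT gate

For the NOT gate we take $\mathbf e=\mathbf n_-$. Then $\kappa_\pm=1$, and Eq. (6) becomes

$$
E\ge\ell_-+\ell_+-\int_{-a}^aG(\dot\ell)\,dt-2\|\eta\|^2 .\tag{7}
$$

Consider real functions $p(t)$ with $|p|\le1$, equal to $1$ before the gate and to $-1$ after it. Define

$$
u[p]=w_{-a}+w_a+\int_{-a}^ap(t)v_t\,dt=-\int\dot p(t)w_t\,dt,\qquad
\Lambda(p)=\frac\gamma2\Big(1-\sqrt{1-|p|}\Big)^2,
$$

and

$$
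\Gamma[p]=\tfrac12\|u[p]\|^2+\int_{-a}^a\Lambda(p)\,dt
=\frac12\int_0^\infty\frac{J(\omega)}{\omega^2}\coth\frac{\omega}{2T}\,\big|\tilde{\dot p}(\omega)\big|^2d\omega+\int_{-a}^a\Lambda(p)\,dt .\tag{8}
$$

The function $\Lambda$ is even and convex, and

$$
G(x)=\max_{|p|\le1}[px-\Lambda(p)],\tag{9}
$$

with the maximum at $\sqrt{1-|p|}=\gamma/(\gamma+2|x|)$.

The functional $\Gamma$ is convex and continuous on a closed, bounded, convex subset of $L^2(-a,a)$. It therefore has a minimizer $p_*$. Put $u_*=u[p_*]$ and $\eta=u_*/2$. Moving from $p_*$ towards any other $p$, and using the convexity of $\Lambda$, we see that $p_*$ also minimizes

$$
\mathrm{Re}\langle u[p],u_*\rangle+\int\Lambda(p)\,dt=\ell_-+\ell_++\int\big[p\dot\ell+\Lambda(p)\big]dt .
$$

We evaluate this minimum once at $p_*$ and once from Eq. (9):

$$
\|u_*\|^2+\int\Lambda(p_*)\,dt=\ell_-+\ell_+-\int G(\dot\ell)\,dt .
$$

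Since $2\|\eta\|^2=\|u_*\|^2/2$, Eq. (7) now reads $E\ge\Gamma[p_*]$.

To reach this value, take a step function $p$ and set

$$
(n_0,n_1)=(1-p,\,1)\ \text{ for }p\ge0,\qquad (n_0,n_1)=(1,\,1+p)\ \text{ for }p<0 .
$$

Then $n_1-n_0=p$ and $\frac\gamma2(\sqrt{n_1}-\sqrt{n_0})^2=\Lambda(p)$. At $t=-a$, swap the state of the dot into a memory qubit with basis $|j\rangle$, leaving the dot empty. With one more ancilla qubit as a flag, repeat the following cycle of length $\epsilon$.

1. Conditionally on $j$, rotate the dot and flag from $|0,0\rangle$ to $\sqrt{1-n_j}\,|0,0\rangle+\sqrt{n_j}\,|1,1\rangle$. The rotation leaves $|0,1\rangle$ unchanged.
2. Wait for the time $\epsilon$.
3. Undo the rotation, and reset the dot and flag to $|0,0\rangle$.

The cycle conserves $j$. Let $V_\epsilon$ be the lattice evolution for an occupied dot. Before the reset, the states $|0,0\rangle$ and $|1,1\rangle$ occur with amplitudes

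$$
1-n_j+n_je^{-\gamma\epsilon/2}V_\epsilon\qquad\text{and}\qquad\sqrt{n_j(1-n_j)}\,\big(e^{-\gamma\epsilon/2}V_\epsilon-1\big).
$$

The second contributes only at order $\epsilon^2$. A recombination leads to $|0,1\rangle$ and adds $\gamma\epsilon\sqrt{n_0n_1}\,\rho_{10}$ to the off-diagonal block $\rho_{10}$ of the memory–lattice state. To first order in $\epsilon$,

$$
\dot\rho_{10}=-i\big[n_1\phi(v_t)\rho_{10}-n_0\rho_{10}\phi(v_t)\big]-\Lambda(p)\rho_{10}.\tag{10}
$$

The solution of Eq. (10) is a number times an outer product of two coherent states of bounded amplitude. The remainder of each cycle, evaluated on this solution, is therefore uniformly $O(\epsilon^2)$ in trace norm. The cycles are contractions, so the total deviation is $O(\epsilon)$.

At $t=a$, return the memory to the dot with a bit flip. Up to a known phase, the lattice in branch $j$ has then been acted on by $e^{-i\phi(u_j)}$, where

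$$
u_j=j\,w_{-a}-(1-j)w_a+\int n_jv_t\,dt,\qquad u_1-u_0=u[p].
$$

The populations are exchanged exactly. After a phase correction, the coherence is reduced by $e^{-\Gamma[p]}$, so $E=\Gamma[p]$. Step functions approximate $p_*$, and we conclude that **the infimum of the NOT-gate error over all controls is**

$$
\boxed{\;\delta_{\rm opt}(\tau)=\tfrac13\big(1-e^{-\Gamma_*(\tau)}\big),\qquad\Gamma_*(\tau)=\min_{|p|\le1}\Gamma[p].\;}\tag{11}
$$

No expansion in the coupling or in the decay rate has been made.

The function $p$ is the difference between the forces exerted on the lattice in the two logical branches. It must change slowly to avoid phonon emission. A nonzero $p$, however, requires different occupations, which photons reveal at the rate $\Lambda(p)$.

For $\gamma=0$ no ancilla is needed. A sequence of $\pi$ pulses gives $p=\pm1$, such functions approximate $p_*$ weakly, and $u[p]$ then converges in norm.

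## 5. Minimal error for a given gate duration

We now assume that the wave functions vanish outside a ball of radius $r_0$, and put $t_0=r_0/c$. Let $K(\omega)=\omega\coth(\omega/2T)$, and let $\mu$ be the distribution of $\hat{\mathbf k}\cdot\mathbf r/c$ for $\mathbf r$ drawn from $d$ and a random direction $\hat{\mathbf k}$. It is even and supported in $[-t_0,t_0]$.

For a real trial function $q(t)$, choose $\eta=\sqrt R\,\tilde q/(2\pi iA\omega K)$. Using $R(\omega)+R(-\omega)=A\omega^2K(\omega)$, we find

$$
\ell=\mu*q,\qquad 2\|\eta\|^2=Q[q]\equiv\frac1{4\pi^2A}\int_{-\infty}^\infty\frac{|\tilde q|^2}{K}\,d\omega .\tag{12}
$$

We first construct a trial function that is constant on $(-a,a)$. The multiplier $K$ has a simple meaning. If $\Phi(t,y)$ is harmonic in the strip $0<y<1/2T$ and vanishes on the upper edge, then $K$ maps $\Phi(t,0)$ to $-\partial_y\Phi(t,0)$.

This gives a classical mixed boundary-value problem. With $\nu=\pi T$ and $\zeta=t+iy$, take

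$$
\Phi=\mathrm{Im}\int_{-\infty}^\zeta\Xi\,d\zeta',\qquad\Xi(\zeta)=\frac{\sinh\nu\zeta}{\sqrt{\sinh^2\nu\zeta-\sinh^2\nu a}}-1,
$$

on the branch for which $\Xi\to0$ at both ends of the strip. The function $\Xi$ is analytic inside the strip. It is real on the whole boundary except the segment $|t|<a$, $y=0$, where

$$
\Xi=-1-\frac{i\sinh\nu t}{\sqrt{\cosh^2\nu a-\cosh^2\nu t}} .
$$

Since $\partial_t\Phi=\mathrm{Im}\,\Xi$, the function $f=\Phi(\cdot,0)$ vanishes for $|t|>a$, and

$$
f(t)=\frac1\nu\arccos\frac{\cosh\nu t}{\cosh\nu a}\qquad(|t|\le a).\tag{13}
$$

Since $\partial_y\Phi=\mathrm{Re}\,\Xi$, the function $q_a$ defined by $\tilde q_a=K\tilde f$ equals one on $(-a,a)$. The area $I=\int f\,dt$ obeys

$$
\frac{dI}{da}=\tanh\nu a\int_{-a}^a\frac{\cosh\nu t\,dt}{\sqrt{\sinh^2\nu a-\sinh^2\nu t}}=\frac\pi\nu\tanh\nu a ,
$$

so $I=(\pi/\nu^2)\ln\cosh\nu a$. Moreover, $\int K|\tilde f|^2d\omega=2\pi\int fq_a\,dt=2\pi I$. Hence $Q[q_a]=1/\Gamma_0(2a)$, where

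$$
\Gamma_0(\tau)=\frac{2\pi A}{I}=\frac{2\pi^2AT^2}{\ln\cosh(\pi T\tau/2)} .\tag{14}
$$

At $T=0$ the profile (13) becomes the semicircle $\sqrt{a^2-t^2}$, and $\Gamma_0=16A/\tau^2$. This is the smallest value of $\Gamma_0$ over all temperatures. For $T\tau\gg1$, $\Gamma_0\simeq4\pi AT/\tau$.

Now take $q=\lambda q_{a+t_0}$, so that $\ell=\lambda$ throughout the gate. For the NOT gate, Eq. (7) with $\lambda=\Gamma_0(\tau+2t_0)$ gives a lower bound. The choice $\dot p=-2f/I$ in Eq. (8), with $|\mathcal F|\le1$, gives an upper bound:

$$
\Gamma_0(\tau+2t_0)\le\Gamma_*(\tau)\le\Gamma_0(\tau)+\int_{-a}^a\Lambda(p)\,dt .\tag{15}
$$

For $\gamma=0$ the two sides differ only by the time that sound needs to cross the dot.

For a general gate we take $\mathbf e$ along $\mathbf n_--\mathbf n_+$, so that $\kappa_\pm=\kappa$. The second derivative of $\ln(\cosh\lambda-\kappa\sinh\lambda)$ is at most one, and so

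$$
\ln(\cosh\lambda-\kappa\sinh\lambda)\le-\kappa\lambda+\lambda^2/2 .\tag{16}
$$

Inserting this into Eq. (6) and optimizing over $\lambda$, we obtain **the speed limit for every gate and every control,**

$$
\boxed{\;E\ge\sin^2\frac\alpha2\;\frac{\Gamma_0(\tau+2t_0)}{1+\Gamma_0(\tau+2t_0)} .\;}\tag{17}
$$

The displacement used here shifts the coupling at a point $\mathbf r$ by $\langle\dot q(t-\hat{\mathbf k}\cdot\mathbf r/c)\rangle_{\hat{\mathbf k}}$. This vanishes everywhere in the dot during the gate. Equation (17) therefore also holds if the control passes through other confined states, such as biexcitons or dark excitons.

The constant in Eq. (17) is sharp for all angles at the order considered in Refs. [3,4]. Take unitary driving $U_{\rm c}(t)$ of the dot alone, and write $U_{\rm c}^\dagger\sigma_zU_{\rm c}=\mathbf n(t)\cdot\boldsymbol\sigma$. To first order in $A$ and $\gamma$, the usual filter-function expansion gives

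$$
\delta=\frac16\int_0^\infty\frac{J(\omega)}{\omega^2}\coth\frac\omega{2T}\,\big|\tilde{\dot{\mathbf n}}(\omega)\big|^2d\omega+\frac{\gamma\tau}3 .\tag{18}
$$

Rapid alternation of $U$ and $U^\dagger$ lets the averaged $\mathbf n$ move along the chord from $\mathbf n_-$ to $\mathbf n_+$. With the velocity profile (13), the first term is at most $\kappa^2\Gamma_0(\tau)/3$, which matches Eq. (17) for $\tau\gg t_0$. At $T=0$ and $\tau\gg t_0$, minimizing over $\tau$ gives the lowest-order optimum for unitary driving:

$$
\delta=(2\kappa)^{2/3}\delta_0 .\tag{19}
$$

## 6. Minimal error for unrestricted gate duration

Error correction might seem to permit arbitrarily slow, and thus arbitrarily accurate, gates. To exclude this, we use the trial function

$$
h(t)=\begin{cases}e^{-t/L},&t>0,\\[2pt]-\dfrac1\pi\displaystyle\int_0^\infty\frac{\sqrt z\,e^{zt/L}}{1+z}\,dz,&t<0,\end{cases}
\qquad\tilde h(\omega)=\frac{L\sqrt{i\omega L}}{1-i\omega L}.
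$$

Since $K\ge|\omega|$, we have $Q[h]\le L^2/4\pi A$ at every temperature.

Take $q=\lambda h(t+a+t_0)$. For a given $y>0$, choose $\lambda$ so that

$$
\ell(t)=\tfrac12\gamma Ly\,e^{-(t+a)/L}\qquad(t\ge-a).
$$

Because $\int e^{s/L}d\mu(s)\ge1$, this requires $\lambda\le\frac12\gamma Ly\,e^{t_0/L}$.

With $\mathbf e=\mathbf n_-$, the sum of logarithms in Eq. (6) contributes at least $\ell_--\ell_+=\int|\dot\ell|\,dt$. Integrating $|x|-G(x)=\gamma|x|/(\gamma+2|x|)$, we find for every gate

$$
E\ge\frac{\gamma L}2\ln\frac{1+y}{1+ye^{-\tau/L}}-\frac{\gamma^2L^4y^2}{16\pi A}e^{2t_0/L}.\tag{20}
$$

For the NOT gate, we may instead drop $\ell_+\ge0$ in Eq. (7) and extend the integral to infinity. This gives, for all $\tau$,

$$
\Gamma_*(\tau)\ge\frac{\gamma L}2\ln(1+y)-\frac{\gamma^2L^4y^2}{16\pi A}e^{2t_0/L}.\tag{21}
$$

Let $\delta_{\min}$ denote the infimum of the error over all controls and all durations. The natural time unit is $t_\gamma=(A/\gamma)^{1/3}$, for which $\gamma t_\gamma=\delta_0$. We consider long lifetimes at fixed $A$, $t_0$ and $\kappa>0$, so that $t_0/t_\gamma\to0$ and $\delta_0\to0$.

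**Arbitrary gates.** For $\tau\le5.5\,\kappa^{2/3}t_\gamma$, Eq. (17) gives $E\ge[0.528+o(1)]\kappa^{2/3}\delta_0$. For longer gates, we use Eq. (20) with $y=4$ and $L=0.86\,\kappa^{2/3}t_\gamma$. It gives $E\ge[0.689-0.175\kappa^2+o(1)]\kappa^{2/3}\delta_0$. Thus, for sufficiently small $\gamma$ and at any temperature,

$$
\boxed{\;\delta_{\min}\ge0.17\,\big(A\gamma^2\sin^2\tfrac\alpha2\big)^{1/3}.\;}\tag{22}
$$

The scaling (1), found for Gaussian pulses, cannot be improved by any control.

**The NOT gate at zero temperature.** For $\tau\le4.1\,t_\gamma$, Eq. (15) gives $\Gamma_*\ge[0.95+o(1)]\delta_0$. For longer gates we add to the above $q(t)$ its mirror image $q(-t)$.

The two contributions to $\dot\ell$ have opposite signs, so $G$ of their sum is at most the sum of their $G$'s. The first term of Eq. (21) is therefore doubled. The second is multiplied by at most $2(1+|r|)$, where the cross term in $Q$ is

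$$
r=\frac2\pi\,\mathrm{Re}\int_0^\infty\frac{i\,e^{-iz(\tau+2t_0)/L}}{(1-iz)^2}\,dz,\qquad|r|\le\frac{6L}{\pi\tau}.
$$

The last estimate follows from one integration by parts. With $y=4$ and $L=0.78\,t_\gamma$, we obtain $\Gamma_*\ge[1.255-0.322+o(1)]\delta_0$.

For an upper bound we use the semicircle in Eq. (15). Then $|p(t)|=P(|t|/a)$, with $P(x)=\frac2\pi(\arcsin x+x\sqrt{1-x^2})$, and

$$
\Gamma_*\le\frac{4A}{a^2}+m\gamma a,\qquad m=1+\frac4{3\pi}-2\int_0^1\sqrt{1-P}\,dx .
$$

The quantity $1-P$ is proportional to the area of a circular segment. Its square root is concave by the Brunn–Minkowski inequality, so the trapezoidal rule underestimates the integral. At $x=0,\frac14,\frac12,\frac34,1$ the integrand is at least $1,\ 0.827,\ 0.625,\ 0.379,\ 0$. Hence $m<0.26$.

Choosing $a=(8/0.26)^{1/3}t_\gamma$, that is $\tau\approx6.3\,t_\gamma$, we arrive at

$$
\boxed{\;0.31\,\delta_0\le\delta_{\min}\le0.41\,\delta_0\qquad(T=0).\;}\tag{23}
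$$

The lower bound holds for sufficiently small $\gamma$, and the upper bound for every $\gamma$. For the same gate, Eq. (1) gives about $1.8\,\delta_0$, and the best unitary driving (19) gives $1.59\,\delta_0$.

Equations (22) and (23) also hold for wave functions with tails, such as Gaussians. Their lower bounds use only zero-temperature trial functions, which are integrable and have fixed shapes in units of $t_\gamma$. Smooth these with an even, compactly supported kernel whose width is a small fraction of $t_\gamma$. This kernel plays the role of $\mu$ above and does not increase $Q$.

As $t_\gamma\to\infty$, a further convolution with the actual $\mu$ changes $\ell$ uniformly, and $\dot\ell$ in $L^1$, by $o(\delta_0)$. Since $|G'|\le1$, Eq. (6) changes by $o(\delta_0)$, uniformly in $\tau$. The upper bound uses only $|\mathcal F|\le1$.

**The NOT gate at fixed $T>0$.** Return to a dot of radius $r_0$. For each direction, let $\bar p$ be $p$ convolved with the distribution of $\hat{\mathbf k}\cdot\mathbf r/c$. Since $K\ge2T$, the first term of Eq. (8) is at least $\pi AT\langle\int\dot{\bar p}^2dt\rangle_{\hat{\mathbf k}}$. By Jensen's inequality,

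$$
\int_{-a-t_0}^{a+t_0}\Lambda(\bar p)\,dt\le\int_{-a}^a\Lambda(p)\,dt+\gamma t_0 .
$$

On this enlarged interval $\bar p$ runs from $1$ to $-1$. The inequality $\pi AT\dot{\bar p}^2+\Lambda\ge2\sqrt{\pi AT\Lambda}\,|\dot{\bar p}|$ then gives

$$
\Gamma_*(\tau)\ge2\sqrt{\pi AT}\int_{-1}^1\sqrt{\Lambda(p)}\,dp-\gamma t_0=\tfrac23\sqrt{2\pi AT\gamma}-\gamma t_0 .
$$

Conversely, solve $\pi AT\dot p^2=\Lambda(p)+\epsilon\gamma$ and smooth the two corners of the solution. This profile has a fixed shape in the time unit $\sqrt{AT/\gamma}$, and it saturates the last inequality as $\epsilon\to0$. Since $K\le2T+|\omega|$, the neglected part of Eq. (8) is $O(\gamma/T)$ at fixed $\epsilon$. Therefore

$$
\boxed{\;\delta_{\min}=\tfrac29\sqrt{2\pi AT\gamma}\;[1+o(1)]\qquad(\gamma\to0).\;}\tag{24}
$$

For the parameters of Table 1, $t_\gamma=2.6$ ps and $\delta_0=4.1\times10^{-3}$. Here $t_0$ is not negligible, so we use Eq. (21) directly, with $y=1$ and $L=3$ ps. For any dot with $r_0\le10$ nm, the NOT gate at $T=0$ satisfies

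$$
3.7\times10^{-4}\le\delta_{\min}\le1.7\times10^{-3}.
$$

The lower bound holds at all temperatures, and the upper one is reached at $\tau\approx16$ ps. The estimate of Ref. [3] for this gate is $7.5\times10^{-3}$.

## 7. Conclusions

We have reduced the search for the best NOT gate on a dressed exciton to a convex problem for one bounded function of time. Its solution is the exact optimum over all driving, feedback and error-correction schemes. A protocol with two ancilla qubits approaches it and lowers the zero-temperature error about fourfold compared with the known trade-off. The floor itself survives: it scales as $(A\gamma^2)^{1/3}$ at zero temperature and as $(AT\gamma)^{1/2}$ at finite temperature.

Some limitations remain. For angles below $\pi$ our lower bounds hold to all orders, but we have matched them with a protocol only in the lowest order, and the floor (22) only up to a constant factor. The zero-temperature constant in Eq. (23) is bracketed rather than computed. The optimal protocol needs operations faster than the lattice response, where optical phonons and higher levels, omitted here, would add errors.

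The proof also shows where further progress is possible. The floor relies on the fact that the only state which deforms the lattice also radiates. It does not apply if a non-radiating state with the same deformation, such as a dark exciton, is available. The speed limit (17) holds even then.
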